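# Minimax and adaptive estimation of extreme conditional quantiles for arbitrary designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the minimax error for estimating an extreme conditional quantile, or the conditional tail index, of a heavy-tailed response. The result is non-asymptotic. It holds for every design in every metric space, every modulus of continuity in the covariate, and all tail levels, inside or beyond the range of the data. We then construct one estimator, with no bandwidth or threshold to choose, that attains the optimal uniform error over all these classes at once. We show that the corresponding pointwise adaptation is impossible for general designs. For functional covariates we obtain the exact limit of consistent extrapolation.

## 1. Introduction

Let $q(\alpha,t)$ be the value that a heavy-tailed response exceeds with probability $\alpha$ when the covariate equals $t$. Gardes, Girard and Lekina [10] estimate it from the $k$ largest of the $m$ responses whose covariates lie within distance $h$ of $t$. Their work leaves three basic questions. How accurate can any estimator be? How far can one extrapolate? Can the data choose the window and the threshold?

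### Previous results

For Lipschitz models, [10] proves pointwise asymptotic normality when $k^2h\log m\to0$. Gardes and Girard [9] weaken this to $\sqrt k\,h\log(m/k)\to0$. They list the choice of the threshold and uniform convergence as open problems.

More is known for Euclidean covariates. Daouia, Gardes and Girard [4] treat all domains of attraction. Daouia, Stupfler and Usseglio-Carleve [5] optimise the rates of kernel estimators and allow dependent data. Uniform rates for the tail index appear in [11], and in [19] for single-index models. Durrieu, Grama, Pham and Tricot [7] obtain rates with a data-driven threshold and a given bandwidth.

Without covariates there is an optimality theory. Lower bounds are due to Hall and Welsh [12], Drees [6] and Novak [17]. Optimal adaptive estimators of the tail index are due to Carpentier and Kim [3] and Boucheron and Thomas [2]; see also [13]. With covariates, to my knowledge, neither the minimax error nor an optimal joint choice of window and threshold was known, even on $[0,1]$.

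### New results

1. Theorem 1 gives one formula for the minimax error, valid for every design, sample size, tail level and confidence level.
2. Theorem 2 gives an estimator that uses no knowledge of the smoothness or of the tail. At high confidence it is minimax in uniform loss for every design. On Euclidean grids this also holds at fixed confidence.
3. Theorem 3 shows that, at a single point, no data-driven rule can always match the best choice of $(h,k)$.
4. Corollary 4 gives a necessary and sufficient condition for consistent extrapolation with functional covariates. With Brownian covariates no estimator is uniformly consistent at any level $n^{-a}$.
5. Propositions 5 and 6 give the Euclidean rates for every Hölder exponent. They also show that the moving-window quantile of [10] is not rate-optimal for any window.

The estimators multiply successive exceedance probabilities, and each factor has its own window. The product form goes back to product-limit estimation [1], and ratios of exceedance counts at the thresholds $e^j$ are used in [3]. We also use Lepski's method [14], and design-dependent rates in the spirit of [8].

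## 2. Model and main theorems

Let $(E,d)$ be a metric or pseudometric space, and let $x_1,\dots,x_n\in E$ be arbitrary. A random design is handled by conditioning on it. The responses $Y_i>1$ are independent, and $W_i=\log Y_i$ satisfies
$$P(W_i>w)=e^{-\Lambda_{x_i}(w)},\qquad \Lambda_x(w)=\int_0^w\lambda_x(v)\,dv .$$
Throughout, $0<\alpha\le 1/e$ and $y=\log(1/\alpha)\ge1$. Thus $\log q(\alpha,x)=\Lambda_x^{-1}(y)$.

Fix $K\ge2$. Let $\omega$ be nondecreasing and subadditive with $\omega(0)=0$, so that $d_\omega=\omega\circ d$ is a pseudometric. Let $\eta$ be continuous, convex and nonincreasing on $[0,\infty)$, with $0\le\eta(u)\le K/(1+u)$. The class $\mathcal P(\omega,\eta)$ consists of the models such that, for some function $\gamma$ and all $x,x',w$:

- **(M1)** $1/K\le\lambda_x(w)\le K$;
- **(M2)** $|\lambda_x(w)-\lambda_{x'}(w)|\le d_\omega(x,x')$;
- **(M3)** $|\lambda_x(w)-1/\gamma(x)|\le\eta(\Lambda_x(w))$.

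Here $\gamma$ is the conditional tail index. This is a uniform version of assumptions (A.1)–(A.2) of [9], with a general modulus. Up to a factor $K^2$, (M3) says that the function $\Delta(\alpha,x)$ of [10] is bounded by $\eta(y)$. A second-order parameter $-\rho<0$ corresponds to $\eta(u)\propto e^{-\rho u}$.

The normalisation $Y>1$ is harmless. Suppose only the tail above $1$ is modelled, and $P(Y>1\mid x)=e^{-\Lambda_x(0)}$ has modulus $\omega$ and stays away from $0$ and $1$. Replace $Y$ by $eY$ if $Y>1$, and otherwise by $e^U$ with $U$ uniform on $(0,1)$. The model then holds after enlarging $K$, multiplying $\omega$ by a constant and enlarging $\eta$ on a bounded interval. This changes the rates below only by constants. It covers the Fréchet and Burr examples of [10] with parameters in compact sets.

Until Section 7, constants $c,C$ depend only on $K$.

### The rate

Let $h_m(t)$ be the distance from $t$ to its $m$-th nearest design point. For a confidence parameter $\ell\ge1$ and $u\ge0$, put
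$$\psi_t(u)=1\wedge\min_{1\le m\le n}\max\Big\{\omega(h_m(t)),\ \sqrt{\ell e^u/m}\Big\}.$$
This is the ordinary regression rate at $t$ when only a fraction $e^{-u}$ of the data is kept. Define
$$r_t=\min_{u\ge0}\max\{\psi_t(u),\eta(u)\},\qquad R_t(\alpha)=\int_0^{\log(1/\alpha)}\min\{\psi_t(u),r_t\}\,du .$$

We use the losses
$$\operatorname{err}(\hat q)=1\wedge|\log\hat q-\log q(\alpha,t)|,\qquad \operatorname{err}(\hat\gamma)=1\wedge|\hat\gamma-\gamma(t)|.$$
Let $0<\delta\le1/8$. The minimax error $\mathcal M_t(\alpha)$ is the infimum of the $\varepsilon$ for which some estimator satisfies $P(\operatorname{err}(\hat q)>\varepsilon)\le\delta$ for all $P\in\mathcal P(\omega,\eta)$. Define $\mathcal M_t^\gamma$ in the same way.

**Theorem 1 (minimax error).** *Take $\ell=\log(1/\delta)$. For every design and all $\omega,\eta,t,\alpha,\delta$ as above,*
$$\tfrac1{16}\,(1\wedge R_t(\alpha))\le\mathcal M_t(\alpha)\le C\,(1\wedge R_t(\alpha)),\qquad \tfrac18\, r_t\le\mathcal M_t^\gamma\le C\,r_t .$$

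The restriction $\eta(u)\le K/(1+u)$ excludes only classes in which extrapolation fails. Indeed, the lower bound does not use it, and $\psi_t(\log n)=1$ gives $R_t(n^{-2})\ge(1\wedge\eta(\log n))\log n$. So consistency at level $n^{-2}$ requires $u\eta(u)\to0$, whatever the design.

Let $D$ be the number of distinct design points, and let $L=\lceil\log_2(2n)\rceil$.

**Theorem 2 (adaptation).** *Take $\ell=\log(DL/\delta)$. The estimators of Section 5 depend only on the data, $d$ and $\delta$. For all $K,\omega,\eta$ and every $P\in\mathcal P(\omega,\eta)$, with probability at least $1-\delta$, simultaneously for all $t\in E$ and $\alpha\le 1/e$,*
$$\operatorname{err}(\hat q(\alpha,t))\le C\big(R_t(\alpha)+\max_iR_{x_i}(\alpha)\big),\qquad \operatorname{err}(\hat\gamma(t))\le C\big(r_t+\max_ir_{x_i}\big).$$

Doubling $\ell$ multiplies the rates by at most $\sqrt2$. Hence, when $\delta\le1/(DL)$, Theorem 1 shows that these estimators are minimax up to constants for the loss $\sup_t\operatorname{err}$, for every design and every class. With $D=1$, fixed $\delta$ and $\eta(u)=e^{-\rho u}$, we recover the rate $(\log\log n/n)^{\rho/(2\rho+1)}$ of [2, 3].

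The maximum over the design cannot be dropped from the quantile bound.

**Theorem 3 (no pointwise adaptation).** *Let $E$ be an infinite-dimensional Hilbert space, $t=0$ and $\alpha=n^{-1/2}$. Let $\mathcal P_1$ be the class with $\omega=0$ and $\eta(u)=1/(1+u)$. Let $\mathcal P_2$ be the class with $\omega(h)=h$ and $\eta=0$. There are designs such that $R_t(\alpha)\to0$ for both classes whenever $\ell=O(\log n)$, and yet*
$$\liminf_{n\to\infty}\ \inf_{\hat q}\ \sup_{P\in\mathcal P_1\cup\mathcal P_2}P\big(\operatorname{err}(\hat q)>1/20\big)\ge1/2 .$$

## 3. Tools

### Properties of the rate

Let $z_t=\min\{u\ge0:\eta(u)\le\psi_t(u)\}$. By continuity and monotonicity,
$$r_t=\psi_t(z_t)\ge\eta(z_t),\ \text{ with equality if }z_t>0;\qquad\text{hence } r_tz_t\le K. \tag{1}$$
Put $\phi_t(u)=\psi_t(u\wedge z_t)$, so that $R_t(\alpha)=\int_0^y\phi_t$. We have $\phi_t(u+a)\le e^{a/2}\phi_t(u)$ for $a\ge0$. Since $y\ge1$, it follows that
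$$\phi_t(y)\le2R_t(\alpha),\qquad \int_0^{y+K+1}\phi_t\le CR_t(\alpha). \tag{2}$$
The levels $\Lambda_x(j)$, $j=0,1,\dots$, have gaps in $[1/K,K]$. So for nondecreasing $f\ge0$,
$$\sum_{j:\ \Lambda_x(j)\le U}f(\Lambda_x(j))\le K\int_0^{U+1}f. \tag{3}$$

### Nearest exceedances

We call an integer $j\ge0$ a *stage*. For $v\in[0,1]$ put
$$S_{x,j}(v)=\exp\Big(-\int_j^{j+v}\lambda_x\Big),\qquad S_{x,\infty}(v)=e^{-v/\gamma(x)} .$$
Let $\|\cdot\|$ be the supremum norm on $[0,1]$. By (M2) and (M3),
$$\|S_{x,j}-S_{x',j}\|\le d_\omega(x,x'),\qquad \|S_{x,j}-S_{x,j'}\|\le2\eta(\Lambda_x(j))\quad(j\le j'\le\infty). \tag{4}$$

Let $I_j=\{i:W_i>j\}$. For $k\le|I_j|$, let $N(x,j,k)$ be the $k$ indices in $I_j$ whose covariates are nearest to $x$, with ties broken by index. Put
$$\hat S_{x,j,k}(v)=\frac1k\sum_{i\in N(x,j,k)}\mathbf 1\{W_i>j+v\}.$$

**Lemma A (noise).** *Let the real weights $(g_i)_{i\in I_j}$ be functions of $I_j$, and let $\theta\ge1$. With probability at least $1-e^{-\theta}$,*
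$$\Big\|\sum_{i\in I_j}g_i\big(\mathbf 1\{W_i>j+\cdot\}-S_{x_i,j}\big)\Big\|\le5\Big(\theta\sum_i g_i^2\Big)^{1/2}.$$

*Proof.* Given $I_j$, the summands are independent and centred. After symmetrisation and ordering of the $W_i$, the supremum is bounded by the largest absolute partial sum of a weighted Rademacher sequence. Doob's inequality therefore bounds the expected norm by $4(\sum g_i^2)^{1/2}$. The bounded differences inequality adds $(\theta\sum g_i^2/2)^{1/2}$. ∎

**Lemma B (counts).** *Let $A\ge0$ and $0\le v\le z_x$. Suppose $\psi_x(v)<1$ and $\Lambda_x(j)\le v+A$. Put*
$$M=\tfrac12e^{-K(K+A)}\,\ell\, e^{v-\Lambda_x(j)}/\psi_x(v)^2 .$$
*With probability at least $1-e^{-M/4}$, at least $M$ indices $i\in I_j$ satisfy $d_\omega(x_i,x)\le\psi_x(v)$.*

*Proof.* By the definition of $\psi_x$, at least $\ell e^v/\psi_x(v)^2$ design points satisfy this distance bound. For each of them, (1) gives
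$$\Lambda_{x_i}(j)-\Lambda_x(j)\le j\psi_x(v)\le K(z_x+A)r_x\le K(K+A).$$
The number of them lying in $I_j$ thus has mean at least $2M$. Apply Chernoff's bound. ∎

Given functions $\hat S_0,\hat S_1,\dots$ and $\hat S_\infty$ on $[0,1]$, define
$$\hat F(j+v)=\hat S_0(1)\cdots\hat S_{j-1}(1)\,\hat S_j(v)\qquad(0\le v<1),$$
$$\log\hat q=\inf\{w\ge0:\hat F(w)\le\alpha\},\qquad \hat\gamma=-1/\log\hat S_\infty(1). \tag{5}$$
Here $\inf\emptyset=\infty$, and we set $\hat\gamma=1$ if $\hat S_\infty(1)\notin(0,1)$.

**Lemma C (inversion).** *Let $\Sigma=\sum_{j:\Lambda_t(j)\le y+K}\|\hat S_j-S_{t,j}\|$. Then $\operatorname{err}(\hat q)\le2Ke^K\Sigma$ and $\operatorname{err}(\hat\gamma)\le C\|\hat S_\infty-S_{t,\infty}\|$.*

*Proof.* Put $\tau=2Ke^K\Sigma$ and $w_0=\log q(\alpha,t)$. We may assume $\tau<1$. Since $S_{t,j}\ge e^{-K}$, every $\hat S_j$ in the sum is at least $e^{-K}/2$. Therefore
$$|\log\hat F(w)+\Lambda_t(w)|\le2e^K\Sigma=\tau/K\qquad(0\le w\le w_0+1).$$
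The slope of $\Lambda_t$ is at least $1/K$. So $\hat F(w_0+\tau)\le\alpha$, while $\hat F(w)>\alpha$ for $w<w_0-\tau$. This proves the first claim. The second holds because $-1/\log(\cdot)$ is Lipschitz on a neighbourhood of $[e^{-K},e^{-1/K}]$. ∎

## 4. Proof of Theorem 1

We drop the index $t$ from $\psi,z,r,R$. Put $\zeta=y\wedge z$ when estimating the quantile, and $\zeta=z$ when estimating the tail index.

### Lower bound

We perturb all tail levels at once, with a summable cost in information. Let $P_0$ have $\lambda\equiv1$. Put
$$U(w)=\big(2(w\wedge\zeta)-\zeta\big)_+,\qquad \epsilon(w)=\psi(U(w)),$$
and let $P_1$ have
$$\lambda_x(w)=1-\tfrac14\big(\epsilon(w)-d_\omega(x,t)\big)_+ . \tag{6}$$
Conditions (M1) and (M2) are clear. The hazard is constant for $w\ge\zeta$. For $w<\zeta$ we have $z>0$ and $\Lambda_x(w)\le w\le z$, so the hazard differs from its limit by at most $r=\eta(z)\le\eta(\Lambda_x(w))$. Thus (M3) holds.

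If $0\le a(w)\le1/2$, the Kullback–Leibler divergence of the law with hazard $1$ from the law with hazard $1-a$ is
$$\int_0^\infty e^{-w}\big(-\log(1-a(w))-a(w)\big)\,dw\le\int_0^\infty e^{-w}a(w)^2\,dw. \tag{7}$$
Suppose exactly $m\ge1$ design points satisfy $d_\omega(x_i,t)<\psi(u)$. Then $\omega(h_m(t))<\psi(u)$, so the definition of $\psi$ forces $m\psi(u)^2\le\ell e^u$. Hence
$$\mathrm{KL}(P_0,P_1)\le\frac\ell{16}\int_0^\infty e^{U(w)-w}\,dw\le\frac{3\ell}{16},$$
because each of $[0,\zeta/2]$, $[\zeta/2,\zeta]$ and $[\zeta,\infty)$ contributes at most $1$ to the integral. By the Bretagnolle–Huber inequality [18, Lemma 2.6], the two error probabilities of any test sum to at least
$$\tfrac12e^{-\mathrm{KL}(P_0,P_1)}\ge\tfrac12e^{-\ell/4}>2\delta. \tag{8}$$

Under $P_0$ we have $\log q(\alpha,t)=y$. Under $P_1$, since $\lambda\le1$,
$$\log q(\alpha,t)-y\ge\frac14\int_0^y\epsilon\ge\frac14\Big(\frac12\int_0^\zeta\psi+(y-\zeta)\psi(\zeta)\Big)\ge\frac{R(\alpha)}8 .$$
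For $\zeta=z$, the two tail indices at $t$ differ by at least $r/4$. An estimator violating either lower bound would therefore give a test contradicting (8).

### Upper bound

Put $\varepsilon=\psi(\zeta)$ and $u_j=\Lambda_t(j)$. We may assume $\varepsilon\le c_0$, for a constant $c_0\le1/(2K)$ chosen last. Otherwise the claim is trivial, by (2) and because the loss is at most $1$.

**Step 1: find the stage at level $\zeta$.** Let $m$ attain the minimum defining $\psi(\zeta)$, and put $\mu=me^{-\zeta}\ge\ell/\varepsilon^2$. Let $T_j$ count the $m$ nearest design points that lie in $I_j$. By (M2) and (1),
$$\big|\log(\mathbb ET_j/\mu)-(\zeta-u_j)\big|\le j\varepsilon\le K\varepsilon u_j\le K^2+\tfrac12(u_j-\zeta)_+ .$$
Put $A_0=2K^2+2$. Then $\mathbb ET_j\ge2\mu$ if $u_j\le\zeta-A_0$, and $\mathbb ET_j\le\mu/2$ if $u_j\ge\zeta+A_0$.

Apply Chernoff's bounds at the last stage of the first kind, if there is one, and at the first stage of the second kind. Since $T_j$ is nonincreasing, the stage $\hat\jmath=\min\{j:T_j<\mu\}$ satisfies
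$$\zeta-A_0<u_{\hat\jmath}\le\zeta+A_0+K$$
with probability at least $1-2e^{-\mu/6}$. On this event $\hat J=\hat\jmath+\lceil K(A_0+K)\rceil$ lies in the deterministic set
$$\mathcal J=\{J:\ \zeta+K\le u_J\le\zeta+A\},$$
where $A$ depends only on $K$. Note that $|\mathcal J|\le KA+1$.

**Step 2: estimate each factor.** Fix $J\in\mathcal J$. For $j\le J$ put $\ell_j=B\ell(1+J-j)$, with $B\ge1$ chosen below. Let $k_j$ minimise
$$\max_{i\in N(t,j,k)}d_\omega(x_i,t)+5\sqrt{\ell_j/k} \tag{9}$$
over $1\le k\le|I_j|$. Set $\hat S_j=\hat S_{t,j,k_j}$, or $\hat S_j=0$ if $I_j$ is empty. For $J<j\le\infty$ set $\hat S_j=\hat S_J$. Our estimator is (5) with $J=\hat J$.

The number $k_j$ is a function of $I_j$. By Lemma A and (4), $\|\hat S_j-S_{t,j}\|$ is at most the minimum of (9), except with probability $e^{-\ell_j}$.

To bound this minimum, put $v_j=\min\{\zeta,(u_j+\zeta)/2\}$. Then
$$v_j-u_j\ge\tfrac12(u_J-u_j)-A\ge\frac{J-j}{2K}-A .$$
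So Lemma B applies with $v=v_j$, and its count satisfies $M\ge c_1\ell(1+J-j)/\psi(v_j)^2$ for a constant $c_1$. If $c_0^2\le c_1/(4B)$, it fails with probability at most $e^{-\ell_j}$. Taking $k=\lceil M\rceil$ in (9) gives
$$\|\hat S_j-S_{t,j}\|\le\big(1+5\sqrt{B/c_1}\big)\psi(v_j)\qquad(j\le J). \tag{10}$$

The total failure probability, over Step 1 and all $J\in\mathcal J$, is at most
$$2e^{-\ell/(6c_0^2)}+2(KA+1)\sum_{i\ge1}e^{-B\ell i}.$$
Choosing $B$ large and then $c_0$ small makes this at most $e^{-\ell}=\delta$.

**Step 3: add the errors.** By (3) and (2),
$$\sum_{j\le J}\psi(v_j)\le2K\int_0^\zeta\psi+K(A+1)\psi(\zeta)\le CR(\alpha).$$
Stages $j>J$ with $u_j\le y+K$ exist only if $y>\zeta=z$, and there are at most $K(y-z)$ of them. When $\zeta=z$, (10), (4) and (1) give $\|\hat S_j-S_{t,j}\|\le Cr$ for all $J<j\le\infty$. Since $(y-z)r\le R(\alpha)$, Lemma C yields both upper bounds. ∎

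## 5. The adaptive estimator and the proof of Theorem 2

Fix the number $k$ of exceedances used. Raising the threshold then reduces the tail bias but widens the window. So when the estimates at two thresholds disagree, we cannot tell from them alone which one is biased. We decide by repeating the low-threshold estimate at the other points of the wide window.

### Definition

Let $\mathcal X$ be the set of design points and $\mathcal K$ the set of powers of two in $[1,n]$. Put $\sigma_k=10\sqrt{\ell/k}$. Fix $x\in\mathcal X$.

1. A stage $a<L^2$ is *$k$-homogeneous* if $|I_a|\ge k$ and
$$\|\hat S_{x_i,b,k}-\hat S_{x,b,k}\|\le6\sigma_k\quad\text{for all } i\in N(x,a,k)\text{ and all stages } b\le a .$$
2. For $0\le j\le\infty$, let $a(j,k)$ be the largest $k$-homogeneous stage not exceeding $j$, or $0$ if there is none. Put $\tilde S_{j,k}=\hat S_{x,a(j,k),k}$.
3. Let $\hat k_j$ be the largest $k\in\mathcal K$ such that $\|\tilde S_{j,k}-\tilde S_{j,k'}\|\le38\sigma_{k'}$ for all $k'\le k$ in $\mathcal K$. Put $\hat S_j=\tilde S_{j,\hat k_j}$.

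Define $\hat q(\alpha,x)$ and $\hat\gamma(x)$ by (5). At a point $t\notin\mathcal X$, use the values at a nearest design point.

### Step 1: the good event

Put $A=40K^4e^K$. Apply Lemma A with $\theta=4\ell$ to the at most $DL^3$ triples with $x\in\mathcal X$, $j<L^2$ and $k\in\mathcal K$. With probability at least $1-\delta/2$, whenever $|I_j|\ge k$,
$$\Big\|\hat S_{x,j,k}-\frac1k\sum_{i\in N(x,j,k)}S_{x_i,j}\Big\|\le\sigma_k. \tag{11}$$

Call such a triple *local* if $|I_j|\ge k$ and $d_\omega(x_i,x)\le\sigma_k$ for all $i\in N(x,j,k)$. We claim that there are constants $C_1\ge10$ and $c_0\le1/C_1$ such that, with probability at least $1-\delta/2$, every triple satisfying
$$\Lambda_x(j)\le z_x+A+K,\qquad \phi_x(\Lambda_x(j))\le c_0,\qquad \sigma_k\ge C_1\phi_x(\Lambda_x(j)) \tag{12}$$
has $j<L^2$ and is local.

To see this, put $v=\Lambda_x(j)\wedge z_x$. The second condition gives $n\ge e^v/c_0^2$. So $v\le L$, and $L$ is large when $c_0$ is small. Hence $j\le K(L+A+K)<L^2$.

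Next apply Lemma B with $A+K$ in place of $A$. For a constant $c_1\le 1$, it provides at least $c_1\ell/\psi_x(v)^2$ indices of $I_j$ within $d_\omega$-distance $\psi_x(v)\le\sigma_k$ of $x$. This number is at least $k$ if $C_1=10/\sqrt{c_1}$. For small $c_0$, the failure probability is at most $e^{-4\ell}$ for each of the at most $DL^2$ pairs $(x,j)$. This proves the claim.

The rest of the proof is deterministic, on the intersection of these two events.

### Step 2: local triples are accurate and homogeneous

Let $(x,j,k)$ be local and let $b\le j$. Since $I_j\subset I_b$, the triple $(x,b,k)$ is also local. By (11) and (4),
$$\|\hat S_{x,b,k}-S_{x,b}\|\le2\sigma_k. \tag{13}$$
Let $i\in N(x,j,k)$. The $k$ points indexed by $N(x,j,k)\subset I_b$ are within $d_\omega$-distance $2\sigma_k$ of $x_i$. So the points indexed by $N(x_i,b,k)$ are within $2\sigma_k$ of $x_i$, and hence within $3\sigma_k$ of $x$. This gives $\|\hat S_{x_i,b,k}-S_{x,b}\|\le4\sigma_k$. Together with (13), it shows that $j$ is $k$-homogeneous at $x$.

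### Step 3: the key estimate

Let $x^*$ maximise $r_x$ over $\mathcal X$, and write $r^*=r_{x^*}$ and $z^*=z_{x^*}$. Then $z^*\le z_x$ for all $x\in\mathcal X$. Indeed, a convex function decreasing to zero is strictly decreasing where it is positive. So $z_x<z^*$ would give $r_x\ge\eta(z_x)>\eta(z^*)=r^*$ by (1).

Put $Z=z^*+A$. Fix $x\in\mathcal X$ and write $u_j=\Lambda_x(j)$, with $u_\infty=\infty$. Define
$$\varepsilon_j=\begin{cases}\phi_x(u_j),&u_j<Z,\\ r^*,&u_j\ge Z.\end{cases}$$
In both cases $\varepsilon_j\le\phi_x(u_j)+\phi_{x^*}(u_j)$.

**Claim.** *If $\varepsilon_j\le c_0$ and $\sigma_k\ge C_1\varepsilon_j$, then $\|\tilde S_{j,k}-S_{x,j}\|\le19\sigma_k$.*

If $u_j<Z$, then (12) holds. By Step 2, $a(j,k)=j$ and the error is at most $2\sigma_k$.

Now let $u_j\ge Z$. For $x'\in\mathcal X$, let $J_{x'}$ be the first stage with $\Lambda_{x'}(J_{x'})\ge Z$. Every triple $(x',b,k)$ with $b\le J_{x'}$ satisfies (12), because $\Lambda_{x'}(b)\le Z+K\le z_{x'}+A+K$ and $\phi_{x'}\le r^*$. In particular $J_x$ is $k$-homogeneous at $x$. Since $J_x\le j$, the stage $a=a(j,k)$ is $k$-homogeneous and $a\ge J_x$.

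Take any $i\in N(x,a,k)$ and put $x'=x_i$. This point may be far from $x$; we show that its tail is nevertheless close to the tail at $x$. Let $b^*=J_x\wedge J_{x'}$, so that $b^*\le a$ and $Z/K\le b^*\le2KZ$. Homogeneity and (13), applied at both $x$ and $x'$, give
$$\|S_{x',b}-S_{x,b}\|\le10\sigma_k\qquad(b\le b^*). \tag{14}$$
Take logarithms at $v=1$ and sum over $b<b^*$. We get
$$|\Lambda_{x'}(b^*)-\Lambda_x(b^*)|\le20Ke^K\sigma_kZ .$$
Let $u$ be the smaller of these two levels. The larger is at least $Z$, so
$$Z-u\le20Ke^K\sigma_kZ,\qquad u\ge b^*/K\ge Z/K^2 .$$

If $u\ge Z$, then $\eta(u)\le r^*\le\sigma_k$. Otherwise, convexity on $[Z/K^2,Z]$ gives
$$\eta(u)\le\eta(Z)+\frac{2(Z-u)}{Z}\,\eta(Z/K^2)\le r^*+40Ke^K\sigma_k\,\frac{K^3}Z\le2\sigma_k,$$
where we used $Z\ge A$. In both cases, (4) and (14) yield
$$\|S_{x',a}-S_{x,j}\|\le\|S_{x',a}-S_{x',b^*}\|+\|S_{x',b^*}-S_{x,b^*}\|+\|S_{x,b^*}-S_{x,j}\|\le18\sigma_k .$$
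Averaging over $i\in N(x,a,k)$ and using (11) proves the Claim.

### Step 4: conclusion

Suppose $\varepsilon_j\le c_0$. Let $k_0$ be the largest $k\in\mathcal K$ with $\sigma_k\ge C_1\varepsilon_j$; it exists because $k=1$ qualifies. Then $\sigma_{k_0}\le\sqrt2\,C_1\varepsilon_j$. This follows from maximality if $2k_0\le n$, and from $\varepsilon_j\ge\sqrt{\ell/n}$ otherwise.

The Claim holds for every $k\le k_0$, so $\hat k_j\ge k_0$. Therefore
$$\|\hat S_j-S_{x,j}\|\le38\sigma_{k_0}+19\sigma_{k_0}\le C\varepsilon_j .$$
If $\varepsilon_j>c_0$, the bound $C\varepsilon_j$ is trivial. Lemma C, (3) and (2) now give, for all $\alpha$,
$$\operatorname{err}(\hat q(\alpha,x))\le C\big(R_x(\alpha)+R_{x^*}(\alpha)\big),\qquad \operatorname{err}(\hat\gamma(x))\le Cr^* .$$

Finally, let $x$ be a design point nearest to $t$. Then $|\lambda_x-\lambda_t|\le K\wedge\omega(h_1(t))\le K\psi_t(0)$. By (M1), the two log-quantiles differ by at most $K^3\psi_t(0)y\le K^3R_t(\alpha)$. The two tail indices differ by at most $K^3r_t$. ∎

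## 6. Proof of Theorem 3

Put $\nu=1/\log n$ and $m=\lceil(\log n)^{7/2}\rceil$, with $n$ large. Place $m$ design points at $0$ and the others at orthonormal vectors.

For $\mathcal P_1$ we have $\psi_0(u)\le\sqrt{\ell e^u/n}$, so $R_0(\alpha)\le2\sqrt\ell\,n^{-1/4}$. For $\mathcal P_2$ we have $r_0\le\sqrt{\ell/m}$, so $R_0(\alpha)=O((\log n)^{-1/4})$. Both tend to zero.

Let $P$ be the model in which $W$ has survival function $e^{-w}\cosh(\nu w)$ at every $x$. Its hazard is $1-\nu\tanh(\nu w)$, and its distance from the limit $1-\nu$ is
$$\frac{2\nu}{1+e^{2\nu w}}\le\frac1{1+w}\le\frac1{1+\Lambda_x(w)} .$$
So $P\in\mathcal P_1$. Since $\nu y=1/2$, under $P$ we have $\log q(\alpha,0)\ge y+\log\cosh(1/2)>y+1/10$.

For signs $\xi_i=\pm1$, let $P_\xi$ have the hazard
$$\lambda_x\equiv1+\nu\sum_{i>m}\xi_i\,(1-2d(x,x_i))_+ .$$
The bumps have disjoint supports, so this function is $4\nu$-Lipschitz and $P_\xi\in\mathcal P_2$. Under every $P_\xi$ we have $\log q(\alpha,0)=y$.

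Let $Q$ be the uniform mixture of the $P_\xi$. Under $Q$ the observations are independent, and those with $i>m$ have exactly the same law as under $P$. By (7),
$$\mathrm{KL}(Q,P)\le m\int_0^\infty e^{-w}\nu^4w^2\,dw=2m\nu^4\to0 .$$
Thus the two error probabilities of any test between $Q$ and $P$ sum to at least $1-o(1)$. The log-quantiles differ by more than $1/10$, and the theorem follows. ∎

On these designs, suitably tuned estimators from [10] are consistent on each class. On $\mathcal P_1$, use the empirical quantile of the whole sample. On $\mathcal P_2$, use the Hill–Weissman estimator on the $m$ exact Pareto observations at $0$, with $k=\lceil\log^3n\rceil$. Hence no data-driven choice of $(h,k)$ can match the best deterministic choice.

## 7. Consequences

From now on $\omega(h)=h^s$ with $0<s\le1$, unless stated otherwise, and $\eta(u)=e^{-\rho u}$ with $\rho\ge1/K$. Constants may depend on all fixed parameters.

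### Functional covariates

**Corollary 4.** *Let the covariates be independent copies of $X$, with*
$$-\log P(d(X,t)\le h)\asymp h^{-\kappa}\qquad(h\to0).$$
*With probability tending to one, the design is such that, for all $\alpha\le1/e$ and $1/n\le\delta\le1/8$,*
$$\mathcal M_t^\gamma\asymp(\log n)^{-s/\kappa},\qquad \mathcal M_t(\alpha)\asymp1\wedge\frac{\log(1/\alpha)}{(\log n)^{s/\kappa}} .$$
*So $q(\alpha_n,t)$ can be estimated consistently, uniformly over the class, if and only if $\log(1/\alpha_n)=o((\log n)^{s/\kappa})$. The estimator of Theorem 2, applied to the $\lceil\sqrt n\rceil$ points nearest to $t$, attains these rates without knowing $s$, $\rho$ or $\kappa$.*

*Proof.* Put $H=(\log n)^{-1/\kappa}$. The ball of radius $cH$ about $t$ has probability at most $n^{-2}$, and the ball of radius $CH$ has probability at least $n^{-1/4}$. So with probability tending to one,
$$cH\le h_1(t)\le h_{\lceil\sqrt n\rceil}(t)\le CH .$$
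Then $\psi_t(0)\ge cH^s$. Taking $m=\lceil\sqrt n\rceil$ and $u=\frac14\log n$ gives $r_t\le CH^s$. Hence $\phi_t\asymp H^s$ everywhere, and Theorem 1 applies.

The $\lceil\sqrt n\rceil$ nearest points have diameter at most $2CH$. The same bound on $r_x$ therefore holds at each point of this smaller design, and Theorem 2 gives the last statement. ∎

For Gaussian processes in the supremum or $L^2$ norm, with $t$ in the Cameron–Martin space, the exponent $\kappa$ is known [15]. It is $2$ for Brownian motion, the reciprocal of the Hurst index for fractional Brownian motion, and $2/3$ for integrated Brownian motion. In the Lipschitz model, every level $n^{-a}$ with $a>0$ can therefore be estimated consistently for integrated Brownian covariates. No such level can be for Brownian or fractional Brownian covariates.

### Euclidean covariates

Let the design be the regular grid in $E=[0,1]^p$. Then $h_m(t)\asymp(m/n)^{1/p}$ for $2\le m\le n$, so $\psi_t(u)\asymp1\wedge(\ell e^u/n)^{s/(2s+p)}$. For $\ell\le n$, integration gives
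$$r_t\asymp r:=\Big(\frac\ell n\Big)^{\frac1{2+p/s+1/\rho}},\qquad
R_t(\alpha)\asymp\begin{cases}\big(\ell/(n\alpha)\big)^{\frac s{2s+p}},&\alpha\ge r^{1/\rho},\\[4pt] r\,\big(1+\log(r^{1/\rho}/\alpha)\big),&\alpha\le r^{1/\rho}.\end{cases} \tag{15}$$

For comparison, take $s=1$ and fixed $\ell$, so that $r\asymp n^{-1/(2+p+1/\rho)}$. In place of $r$, the conditions of [10] allow only rates slower than $n^{-1/(2+4p+1/\rho)}$. Those of [9] allow only rates slower than $(\log^pn/n)^{1/(2+p+1/\rho)}$.

**Proposition 5.** *Fix $\delta$, let $n$ be large, and truncate the rates (15) at $1$.*

*(a) The minimax errors for the loss $\sup_t\operatorname{err}$ are given by (15) with $\ell=\log n$. They are attained by the estimators of Theorem 2.*

*(b) The pointwise minimax errors are given by (15) with $\ell=1$. This remains true for $s>1$ if (M2) is replaced by the condition that each function $x\mapsto\lambda_x(w)$ has Hölder norm of order $s$ at most $K$.*

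*Proof.* (a) Only the lower bound is needed. Choose $M=\lfloor n^c\rfloor$ points at mutual distance at least a constant times $M^{-1/p}$. At each of them construct the perturbation (6) with $\ell=\log M$. For small $c$ the supports are disjoint, so any subset of the perturbations defines a model in the class.

An estimator whose uniform error is a small enough multiple of the rate identifies this subset. Under the uniform prior on subsets, the $M$ testing problems are independent. By the first inequality in (8), all of them are solved correctly with probability at most $(1-\frac14M^{-1/4})^M\to0$.

(b) For $s\le1$ this is Theorem 1. For $s>1$, put $\psi(u)=1\wedge(e^u/n)^{s/(2s+p)}$, define $z,r,R$ from it, and modify Section 4 as follows.

*Lower bound.* Replace (6) by
$$\lambda_x(w)=1-\theta\,\epsilon(w)\,f\big((x-t)/\epsilon(w)^{1/s}\big),$$
where $f$ is smooth, supported in the unit ball, and $0\le f\le f(0)=1$. A ball of radius $\psi(u)^{1/s}$ contains at most $Ce^u/\psi(u)^2$ design points. So for a small constant $\theta$, the model is in the class and $\mathrm{KL}(P_0,P_1)\le1/4$. The separations change only by a constant factor.

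*Upper bound.* We use windows of radius $\psi(v)^{1/s}$ with $v\le z$. These radii are polynomially small, and the relevant stages are $O(\log n)$. Since $\lambda$ is Lipschitz in $x$, we have $\Lambda_{x_i}(j)=u_j+o(1)$ in every such window. Step 1 therefore holds with the window of radius $\psi(\zeta)^{1/s}$.

In Step 2 take $h=\psi(v_j)^{1/s}$, and put
$$M_j=nh^pe^{-u_j}\ge c\,(1+J-j)/\psi(v_j)^2\ge c\,r^{-2}.$$
Let $V_i$ be the vector of monomials of degree less than $s$ in $(x_i-t)/h$, with first entry $1$. Let $G=\sum V_iV_i^{\mathsf T}$, summed over the $i\in I_j$ with $|x_i-t|\le h$. Since $nh^p\to\infty$, Riemann sums give $\mathbb EG\succeq cM_j\mathrm{Id}$. Each entry of $G$ has mean and variance $O(M_j)$. By Chebyshev's inequality, with probability $1-O(r^2\log n)$, at every stage $G\succeq\frac c2M_j\mathrm{Id}$ and the sum has at most $CM_j$ terms.

Let $g_i$ be the first entry of $G^{-1}V_i$, and put $\hat S_j=\sum g_i\mathbf 1\{W_i>j+\cdot\}$. The weights are functions of $I_j$, reproduce polynomials of degree less than $s$ at $t$, and satisfy $|g_i|\le C/M_j$. The functions $x\mapsto S_{x,j}(v)$ have bounded Hölder norm, so the bias is at most $Ch^s$. By Lemma A the noise is at most $C\sqrt{\ell_j/M_j}$. Both are at most $C\psi(v_j)$, which is (10) up to its constant. Step 3 is unchanged. ∎

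For levels inside the sample, [10] uses the estimator $\hat q_1$: the $\lfloor m\alpha\rfloor$-th largest response among the $m$ design points nearest to $t$.

**Proposition 6.** *Let $s\le1$ and $\alpha=n^{-a}$ with $0<a<1$. Put*
$$\tau=(n\alpha)^{-s/(2s+p)}\,y^{p/(2s+p)} .$$
*For large $n$ and every $m\in[1/\alpha,n]$, some model in the class gives $\operatorname{err}(\hat q_1)\ge c\tau$ with probability at least $1/2$.*

In the first regime of (15), every window thus misses the minimax rate by a factor of at least $c(\log n)^{p/(2s+p)}$.

*Proof.* Put $k=\lfloor m\alpha\rfloor$, and let $B\ge1$ be a large constant.

Suppose first that $m\alpha>B\tau^{-2}$. Take $\lambda_x\equiv1+(1\wedge|x-t|^s)$. Since $(m/n)^{s/p}\ge\tau/y$, at least half of the window has $\lambda_{x_i}\ge1+c_2\tau/y$, for a constant $c_2>0$ independent of $B$. Let $T$ count the points of the window with $W_i>y-c\tau$. For $c\le c_2/16$ and large $n$,
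$$\mathbb ET\le m\alpha\,e^{c\tau}\,\frac{1+e^{-c_2\tau/2}}2\le m\alpha\,(1-c_2\tau/8).$$
Chebyshev's inequality gives $P(T\ge k)\le256/(c_2^2B)\le1/2$. When $T<k$ we have $\log\hat q_1\le y-c\tau$, whereas the true log-quantile is $y$.

Suppose instead that $m\alpha\le B\tau^{-2}$. Take $\lambda\equiv1$. Then $\log\hat q_1$ is an exponential order statistic. Its density is log-concave, and its variance is $\sum_{i=k}^mi^{-2}\ge1/(2k)$. A log-concave density is bounded by the reciprocal of its standard deviation [16, Lemma 5.5]. So $P(|\log\hat q_1-y|<c\tau)\le2c\sqrt{2B}\le1/2$ for small $c$. ∎

## 8. Scope

The results concern independent heavy-tailed responses. The constants have not been optimised, and those in the adaptive rule would need calibration in practice. We have not treated adaptation to smoothness $s>1$, nor the exact price of pointwise adaptation at fixed confidence on regular designs.
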